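\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Rad}{Rad}

\begin{document}
\title{Powerful values of polynomials with few simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schinzel and Tijdeman conjectured that a polynomial with at least three simple zeros takes only finitely many powerful values. We prove the converse: an integer polynomial with at most two simple zeros takes infinitely many powerful values unless a congruence prevents it. This applies to every primitive quadratic polynomial, and in particular settles a problem of De Koninck, Doyon and Luca. We also prove the analogous result for $k$-full values, which is best possible if the $abc$-conjecture holds.
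\end{abstract}

\maketitle

%----------------------------------------
\section{Introduction}
%----------------------------------------

For a prime $p$, let $\nu_p$ denote the $p$-adic valuation. Given $k\geq 2$, a positive integer $n$ is {\it $k$-full} if $\nu_p(n)$ never lies strictly between $0$ and $k$. The $2$-full numbers are called {\it powerful}. A polynomial is expected to take powerful values very rarely, and Schinzel and Tijdeman \cite{ST} conjectured in 1976 that one with at least three simple zeros does so at only finitely many integers. Walsh \cite{Wa} deduced this from the $abc$-conjecture.

Our subject is the remaining case, that of at most two simple zeros. Here Pell's equation gives examples with infinitely many powerful values, such as $x(x+1)$; see Golomb \cite{Go} and Walker \cite{Wk}. By similar means, McDaniel \cite{Mc} showed that every nonzero integer is a difference of two powerful numbers in infinitely many ways, and Mollin and Walsh \cite{MW} showed that both numbers may be taken to be nonsquares. De Koninck, Doyon and Luca \cite{DDL} considered the problem of whether $n^2+c$ is powerful for infinitely many $n$, and proved that it is for most integers $c$. For binary quadratic forms, where such values are much more plentiful, see Pohl \cite{Po}. As far as we know, the problem for a general quadratic polynomial in one variable has remained open, even when the polynomial is reducible.

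There is an obvious necessary condition. Say that $f\in\Z[x]$ is {\it $k$-admissible} if, for every prime $p$, there is an integer $n$ such that either $p\nmid f(n)$ or $p^k\mid f(n)$. We will show that nothing more is needed.

\begin{theorem}\label{thm1}
Let $f\in\Z[x]$ be a nonconstant $2$-admissible polynomial with at most two simple zeros. Then $|f(n)|$ is powerful for infinitely many positive integers $n$. In particular, this holds for every quadratic polynomial $ax^2+bx+c$ with $\gcd(a,b,c)=1$.
\end{theorem}

One may confine $n$ to a residue class $n_0$ modulo $q$, provided that $f(qx+n_0)$ is $2$-admissible. We record two special cases. The first solves the problem of \cite{DDL}, and the second extends McDaniel's theorem, which is the case $a=b=1$.

\begin{corollary}\label{cor1}
For every nonzero integer $c$, there are infinitely many positive integers $n$, coprime to $c$, for which $n^2+c$ is powerful.
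\end{corollary}

\begin{corollary}\label{cor2}
Let $a,b>0$ and $c\neq0$ be pairwise coprime integers. Then $ax-by=c$ has infinitely many solutions in coprime powerful numbers $x$ and $y$.
\end{corollary}

To state the result for general $k$, put
$$
w_k(f)=\sum_{\theta}\left(1-\frac{1}{\lceil k/e_\theta\rceil}\right),
$$
where $\theta$ runs over the distinct complex zeros of $f$ and $e_\theta$ is the multiplicity of $\theta$. Thus $w_2(f)$ is half the number of simple zeros.

\begin{theorem}\label{thm2}
Let $k\geq2$, and let $f\in\Z[x]$ be nonconstant and $k$-admissible, with $w_k(f)\leq1$. Then, for all large $x$,
$$
\#\{1\leq n\leq x : |f(n)| \mbox{ is $k$-full}\}\gg_{f,k}\log x.
$$
\end{theorem}

All of the above is unconditional. Together with a known consequence of the $abc$-conjecture, Theorem \ref{thm2} gives a complete classification.

\begin{corollary}\label{cor3}
Assume the $abc$-conjecture. A nonconstant $f\in\Z[x]$ has $|f(n)|$ $k$-full for infinitely many positive integers $n$ if and only if $f$ is $k$-admissible and $w_k(f)\leq1$.
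\end{corollary}

Let us indicate where the difficulty lies. The classical method starts from a solution of $X^2-DY^2=\Delta$ and multiplies it by powers of a unit $x_1+y_1\sqrt D$ until each prime factor of $D$ divides $Y$. This breaks down if such a prime divides $y_1$, as happens for the fundamental unit $24335+3588\sqrt{46}$. Deciding when this occurs is a question of the type raised by Ankeny, Artin and Chowla \cite{AAC}, over which one has no general control. For particular polynomials one can often find a suitable $D$ of a shape such as $T^2\pm2$, where a unit is visible. For a general quadratic polynomial, however, we must be able to reach an arbitrary residue class of $X$ while $\Delta$ stays fixed.

To do so, we use orders containing two evident elements whose norms are, up to a common factor, powers of one integer with coprime exponents. One multiplicative combination of these has the required norm, and another is a unit. Families of this kind go back to Shanks \cite{Sh}; see also Yamamoto \cite{Ya} and Patterson, van der Poorten and Williams \cite{PPW}. We show that such a family can be adapted to any prescribed residue class, and that for a positive proportion of its members the unit has the required property at every prime not dividing the modulus.

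The paper is organized as follows. Section \ref{Sec-Pell} contains the classical argument in the form we need. In Section \ref{Sec-Units} we construct our units, and in Section \ref{Sec-Exc} we show how to avoid the primes at which they fail. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{Sec-Proof}, along with Corollaries \ref{cor1} and \ref{cor2}. Section \ref{Sec-Sharp} contains the proof of Corollary \ref{cor3}, and Section \ref{Sec-End} some remarks on approximation.

%----------------------------------------
\section{A criterion from Pell's equation}\label{Sec-Pell}
%----------------------------------------

Throughout Sections \ref{Sec-Pell}--\ref{Sec-Exc}, we fix integers $r\geq1$, $m\neq0$, $u_0$ and $M\geq1$ such that
\begin{equation}\label{setup}
\gcd(ru_0,m)=1 \quad\mbox{and}\quad 6rm\mid M.
\end{equation}
The aim of these three sections is the following result.

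\begin{proposition}\label{key}
For large $x$, there are $\gg\log x$ positive integers $u\leq x$ such that $u\equiv u_0\pmod M$ and
$$
\nu_p(ru^2-4m)\neq1 \quad\mbox{for every prime } p\nmid M.
$$
\end{proposition}

We regard $\Z[\sqrt D]$ as the ring $\Z[T]/(T^2-D)$, and similarly with other coefficients, so that we need not know in advance that $D$ is a nonsquare. A bar denotes conjugation. For $D>0$, inequalities refer to the positive square root. The next lemma is the device of \cite{Go}, \cite{Mc} and \cite{MW}, with a congruence condition added.

\begin{lemma}\label{pell}
Let $D$ be a positive integer, and let
$$
\alpha=x_0+y_0\sqrt D \quad\mbox{and}\quad \varepsilon=x_1+y_1\sqrt D
$$
be elements of $\Z[\sqrt D]$ of norms $4rm$ and $1$, respectively. Suppose that
\begin{enumerate}
\item[(i)] $x_0\equiv ru_0$, $x_1\equiv1$ and $y_1\equiv0 \pmod{rM}$;
\item[(ii)] $y_1\neq0$, and at least one of $\alpha$ and $\bar\alpha$ is positive;
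\item[(iii)] every prime dividing both $D$ and $y_1$ divides $M$.
\end{enumerate}
Then the conclusion of Proposition \ref{key} holds.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes dividing $D$ but not $M$. Each $p\in\mathcal P$ is odd, and the norm equations give $p\nmid x_0x_1$. The hypotheses are therefore preserved if we replace $\alpha$ by $\bar\alpha$, or $\varepsilon$ by $\varepsilon^{\pm2}$. So we may suppose that $\alpha>0$ and $\varepsilon>1$.

For $N\geq1$, write $\alpha\varepsilon^N=X_N+Y_N\sqrt D$. If $p\in\mathcal P$, then
$$
Y_N\equiv x_1^{N-1}(x_1y_0+Nx_0y_1)\pmod p .
$$
Since $p\nmid x_0y_1$, there is an infinite arithmetic progression of $N$ along which $Y_N$ is divisible by every $p\in\mathcal P$. By (i), $u=X_N/r$ is an integer congruent to $u_0$ modulo $M$. Moreover,
$$
r(ru^2-4m)=DY_N^2 .
$$
For large $N$ in our progression and $p\nmid M$, it follows that $\nu_p(ru^2-4m)$ is even if $p\notin\mathcal P$, and is at least $3$ if $p\in\mathcal P$. Finally, $X_N\sim\alpha\varepsilon^N/2$, which gives the lower bound.
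\end{proof}

%----------------------------------------
\section{A family of explicit units}\label{Sec-Units}
%----------------------------------------

Put $L=2rM$ and
$$
h_0=L^3\prod_{p\mid M}(p^2-1).
$$
The integers $L$ and $M$ have the same prime factors. We first choose three auxiliary parameters.

\begin{lemma}\label{param}
There are integers $j>M$, $h\geq1$ and $t\geq0$, with $2h_0\mid h$ and
\begin{equation}\label{rjt}
rjt=m^h-1,
\end{equation}
which have the following properties.
\begin{enumerate}
\item[(a)] If $p\mid M$ and $p\nmid m$, then $j\equiv u_0$ and $t\equiv0\pmod{L\Z_p}$.
\item[(b)] If $p\mid m$, then $p\nmid j$ and $rj+m/j\equiv ru_0\pmod{L\Z_p}$.
\item[(c)] Every prime dividing both $h$ and $rj^2-4m$ divides $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mid m$, then by (\ref{setup}) the polynomial $rT^2-ru_0T+m$ has $u_0$ as a simple nonzero root modulo $p$. By Hensel's lemma and the Chinese remainder theorem, there is thus a positive integer $j_1$ such that every $j\equiv j_1\pmod L$ satisfies the conditions imposed on $j$ in (a) and (b). Let $j_0=\gcd(j_1,L)$. Then $\gcd(rj_0,m)=1$, so that $rj_0^2\neq4m$ if $|m|>1$.

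Let $\mathcal T$ consist of the primes $p\nmid M$ dividing $h_0$, together with, if $|m|>1$, the primes $p\nmid M$ dividing $rj_0^2-4m$. This is a finite set of primes, each at least $5$. By Dirichlet's theorem, we may choose a prime $\ell>M$ with $\ell\equiv j_1/j_0\pmod{L/j_0}$ and
\begin{equation}\label{ell}
rj_0^2\ell^2\not\equiv4m\pmod p \quad\mbox{for all } p\in\mathcal T,
\end{equation}
since (\ref{ell}) excludes at most two classes modulo each $p$. Set $j=j_0\ell$, and
$$
h=\begin{cases} 2h_0 & \mbox{if } |m|=1,\\ 2h_0(\ell-1) & \mbox{if } |m|>1.\end{cases}
$$

We have $\ell\mid m^h-1$. Also, $m^h\equiv1\pmod{L^3\Z_p}$ whenever $p\mid M$ and $p\nmid m$. As $rj_0$ divides $L^2$ and is coprime to $m$, equation (\ref{rjt}) defines an integer $t\geq0$ satisfying (a).

For (c), suppose that $p\nmid M$ divides both $h$ and $rj^2-4m$. Either $p\mid h_0$, or else $|m|>1$ and $p\mid\ell-1$, in which case $p\mid rj_0^2-4m$. In both cases $p\in\mathcal T$, contradicting (\ref{ell}).
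\end{proof}

We fix $j$, $h$ and $t$ from now on. For a positive integer $s$, define
$$
e=1+hs,\qquad u_1=j-tm^e,\qquad u_2=j+tm^e .
$$
By (\ref{rjt}), we have $r(u_2^2-u_1^2)=4m^e(m^h-1)$. We may therefore put
\begin{equation}\label{D}
D=r^2u_1^2-4rm^e=r^2u_2^2-4rm^{e+h}.
\end{equation}
The elements
$$
\beta_1=ru_1+\sqrt D \quad\mbox{and}\quad \beta_2=ru_2+\sqrt D
$$
have norms $4rm^e$ and $4rm^{e+h}$. In $\Q[\sqrt D]$, set $\gamma=\beta_1/\beta_2$ and $\eta=\beta_1^2/(4r)$, of norms $m^{-h}$ and $m^{2e}$. Then
\begin{equation}\label{alep}
\alpha=\beta_1\gamma^s \quad\mbox{and}\quad
\varepsilon=\gamma^e\eta^{h/2}=\frac{\beta_1^{\,e+h}}{(4r)^{h/2}\beta_2^{\,e}}
\end{equation}
have norms $4rm$ and $1$. As before, we write $\alpha=x_0+y_0\sqrt D$ and $\varepsilon=x_1+y_1\sqrt D$.

To illustrate these identities with small numbers, ignoring the other requirements of Lemma \ref{param}, take $(r,m,h,j,t,s)=(1,2,2,3,1,2)$. Then $D=29^2-2^7=35^2-2^9=713$, and
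$$
\alpha=-1255+47\sqrt{713},\qquad \varepsilon=-5286367+197976\sqrt{713}.
$$

\begin{lemma}\label{local}
For all large odd $s$, we have $D>0$, the elements $\alpha$ and $\varepsilon$ lie in $\Z[\sqrt D]$, and conditions {\rm(i)} and {\rm(ii)} of Lemma \ref{pell} hold.
\end{lemma}

\begin{proof}
We check integrality and (i) one prime at a time. Write $\mathcal O_p=\Z_p[\sqrt D]$. If $p\nmid M$, then $\beta_1$, $\beta_2$ and $4r$ are units of $\mathcal O_p$, and there is nothing more to prove.

\medskip

Case 1: $p\mid M$ and $p\nmid m$. Since $\beta_1-\beta_2=-2rtm^e$, Lemma \ref{param}(a) gives
$$
\gamma=1-\frac{t\bar\beta_2}{2m^h}\equiv1\pmod{rM\mathcal O_p}.
$$
Hence $\alpha\in\mathcal O_p$ and $x_0\equiv ru_1\equiv ru_0\pmod{rM\Z_p}$. Next,
$$
\eta=\tfrac12\bigl(ru_1^2-2m^e+u_1\sqrt D\bigr)
$$
is a zero of the polynomial $T^2-(ru_1^2-2m^e)T+m^{2e}$, whose companion matrix is invertible over $\Z_p$. The exponent of $\mathrm{GL}_2(\Z/p^\nu\Z)$ divides $p^\nu(p^2-1)$, and for $\nu=\nu_p(L)$ this divides $h/2$. Thus
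$$
\eta^{h/2}-1\in L(\Z_p+\Z_p\eta)\subseteq rM\mathcal O_p ,
$$
and so $\varepsilon\equiv1\pmod{rM\mathcal O_p}$.

\medskip

Case 2: $p\mid m$. Let $s\to\infty$, with all limits taken in $\Q_p$. Then $u_1$ and $u_2$ tend to $j$, and $D$ tends to the square of the unit $rj$. For large $s$, we can therefore choose a square root $\delta\in\Z_p$ of $D$ with $\delta\to rj$. Let $\sigma:\Q[\sqrt D]\to\Q_p$ send $\sqrt D$ to $\delta$.

Both $\sigma(\beta_1)$ and $\sigma(\beta_2)$ tend to $2rj$, so $\sigma(\gamma)\to1$. Since the sets $1+p^\nu\Z_p$ are groups, $\sigma(\gamma)^s$ and $\sigma(\gamma)^e$ also tend to $1$. Writing $\rho=(rj^2)^{h/2}$ and using the norms of $\alpha$ and $\varepsilon$, we find that
$$
\sigma(\alpha)\to2rj,\quad \sigma(\bar\alpha)\to2m/j,\quad
\sigma(\varepsilon)\to\rho,\quad \sigma(\bar\varepsilon)\to\rho^{-1}.
$$
Consequently,
\begin{equation}\label{limits}
x_0\to rj+\frac mj,\quad y_0\to1-\frac{m}{rj^2},\quad
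x_1\to\frac{\rho+\rho^{-1}}2,\quad y_1\to\frac{\rho-\rho^{-1}}{2rj}.
\end{equation}
As $h_0\mid h/2$, we have $\rho\equiv1\pmod{L\Z_p}$. Together with Lemma \ref{param}(b), this shows that the four limits lie in $\Z_p$ and satisfy the congruences in (i). These are open conditions, so they hold for all large $s$.

\medskip

It remains to check (ii) and the sign of $D$. If $|m|=1$, then $t=0$. Since $j>6$, we have $D=r(rj^2-4m)>0$, $\alpha=rj+\sqrt D>0$ and $\varepsilon=\eta^{h/2}>1$, whence $y_1\neq0$.

If $|m|>1$, then $t\geq1$, and (\ref{D}) shows that $D>0$ for large $s$. The last limit in (\ref{limits}) is nonzero, because the integer $\rho$ exceeds $1$, so $y_1\neq0$ for large $s$. When $m<0$, the numbers $\alpha$ and $\bar\alpha$ have opposite signs. When $m>1$ and $s$ is large, we have $u_1<0<u_2$. The norms of $\beta_1$ and $\beta_2$ being positive, it follows that $\beta_1<0<\beta_2$, and so $\alpha=\beta_1^{s+1}/\beta_2^s>0$ for odd $s$.
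\end{proof}

%----------------------------------------
\section{Exceptional primes}\label{Sec-Exc}
%----------------------------------------

Call a prime $p$ {\it exceptional} for $s$ if $p\nmid M$ and $p$ divides both $D$ and $y_1$. (Recall that $y_1\in\Z_p$ whenever $p\nmid M$.) Condition (iii) of Lemma \ref{pell} says that there are no exceptional primes. For $|m|>1$, the integer $D$ grows exponentially with $s$. Nevertheless, an exceptional prime must divide one of two linear polynomials in $s$.

\begin{lemma}\label{exc}
Suppose that $p$ is exceptional for $s$. Then $p\nmid ht$, and for some $\mu\in\{\pm m^{h/2}\}$ we have $\mu\not\equiv1\pmod p$,
\begin{equation}\label{lin}
(1-\mu)(1+hs)\equiv\mu h\pmod p
\end{equation}
and
\begin{equation}\label{expo}
(1+\mu)^2m^{1+hs}\equiv rj^2\pmod p .
\end{equation}
\end{lemma}

\begin{proof}
All congruences are modulo $p$. From (\ref{D}),
\begin{equation}\label{squares}
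ru_1^2\equiv4m^e \quad\mbox{and}\quad ru_2^2\equiv4m^{e+h},
\end{equation}
so that $p\nmid u_1u_2$. Since $p\mid D$, the map $x+y\sqrt D\mapsto y/x$ is a homomorphism from $\mathcal O_p^\times$ to the additive group $\Z/p\Z$. Applying it to (\ref{alep}), we see that $p\mid y_1$ is equivalent to
\begin{equation}\label{logder}
(e+h)u_2\equiv eu_1 .
\end{equation}

Suppose that $p\mid t$. Then $u_1\equiv u_2\equiv j$, and (\ref{logder}) gives $p\mid h$. Further, $m^h\equiv1$ by (\ref{rjt}), so that $m^e\equiv m$, and (\ref{squares}) gives $rj^2\equiv4m$. This contradicts Lemma \ref{param}(c). Hence $p\nmid t$, which means that $u_1\not\equiv u_2$. If $p$ divided $h$, we would have $e\equiv1$, and (\ref{logder}) would give $u_1\equiv u_2$. So $p\nmid h$.

By (\ref{squares}), we have $u_2\equiv\mu u_1$ for some $\mu\in\{\pm m^{h/2}\}$, and necessarily $\mu\not\equiv1$. Now (\ref{logder}) becomes (\ref{lin}). Finally, $2j=u_1+u_2\equiv(1+\mu)u_1$. Squaring this and using (\ref{squares}), we obtain (\ref{expo}).
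\end{proof}

The following count is of the type used by Mastrostefano and Sanna \cite{MS} for common factors of a polynomial and a linear recurrence. The estimate (\ref{tail}) in it goes back to an argument of Romanoff \cite{Ro}.

\begin{lemma}\label{sieve}
The odd positive integers $s$ with no exceptional prime have positive lower density.
\end{lemma}

\begin{proof}
If $|m|=1$, then $t=0$, and Lemma \ref{exc} shows that no prime is ever exceptional. Suppose that $|m|>1$. Implied constants below may depend upon the parameters that we have fixed.

For $p\nmid m$, let $d_p$ be the order of $m^h$ modulo $p$. The primes with $d_p\leq v$ divide $\prod_{i\leq v}(m^{hi}-1)$, and so there are $O(v^2)$ of them. Separating the primes $P<p\leq2P$ according to whether or not $d_p\leq P^{1/3}$, and summing over dyadic ranges, we obtain
\begin{equation}\label{tail}
\sum_{p>z}\frac1{pd_p}\ll z^{-1/3}\quad\mbox{for } z>M.
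\end{equation}

Fix $z>j$, and let $y$ be large. By Lemma \ref{exc}, the integers $s$ for which a given prime $p$ is exceptional lie in at most two classes modulo $p$, one for each choice of $\mu$. The primes $2$ and $3$ are never exceptional. Hence the number of odd $s\leq y$ with no exceptional prime $p\leq z$ is at least
\begin{equation}\label{small}
\frac y2\prod_{5\leq p\leq z}\left(1-\frac2p\right)-O_z(1).
\end{equation}

Now let $p>z$ be exceptional for some $s\leq y$. The difference between the two sides of (\ref{lin}) is $e-\mu(e+h)$, which is nonzero since $|\mu|>1$. Thus $p\leq Cy$, where $C$ depends only upon $m$ and $h$. As $p\nmid rj$, congruence (\ref{expo}) forces $p\nmid1+\mu$, and so determines $s$ modulo $d_p$ once $\mu$ is chosen. Since $d_p$ is coprime to $p$, the integer $s$ lies in one of at most two classes modulo $pd_p$. The number of $s\leq y$ with an exceptional prime $p>z$ is therefore at most
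\begin{equation}\label{large}
2\sum_{z<p\leq Cy}\left(\frac y{pd_p}+1\right)\ll yz^{-1/3}+\frac y{\log y}.
\end{equation}
The product in (\ref{small}) is $\gg(\log z)^{-2}$, by Mertens' theorem. The lemma follows upon comparing (\ref{small}) with (\ref{large}) for a sufficiently large fixed $z$.
\end{proof}

By Lemmas \ref{local} and \ref{sieve}, there is an integer $s$ for which all the hypotheses of Lemma \ref{pell} hold. This proves Proposition \ref{key}.

%----------------------------------------
\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{Sec-Proof}
%----------------------------------------

\subsection{Quadratic polynomials}

We first pass from $ru^2-4m$ to a general quadratic polynomial.

\begin{proposition}\label{quad}
Let $g(x)=ax^2+bx+c\in\Z[x]$, with $a>0$ and $\Delta=b^2-4ac\neq0$. Let $Q$ be a positive multiple of $6a\Delta$, and let $n_0\in\Z$. For large $x$, there are $\gg\log x$ positive integers $n\leq x$ such that $n\equiv n_0\pmod Q$ and $\nu_p(g(n))\neq1$ for every prime $p\nmid Q$.
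\end{proposition}

\begin{proof}
Put $X_0=2an_0+b$, and write $\gcd(4X_0^2,\Delta)=\lambda^2r$, where $\lambda$ and $r$ are positive and $r$ is squarefree. Then
$$
u_0=\frac{2X_0}{\lambda r},\qquad m=\frac{\Delta}{\lambda^2r}\qquad\mbox{and}\qquad M=4aQ
$$
are integers. They satisfy (\ref{setup}), because $ru_0^2=4X_0^2/(\lambda^2r)$ is coprime to $m$. For $u\equiv u_0\pmod M$, set
$$
n=n_0+\frac{\lambda r(u-u_0)}{4a}.
$$
Then $n\equiv n_0\pmod Q$ and $2(2an+b)=\lambda ru$, whence
$$
16a\,g(n)=4(2an+b)^2-4\Delta=\lambda^2r\,(ru^2-4m).
$$
Every prime factor of $M$ or of $\lambda r$ divides $Q$, so the result follows from Proposition \ref{key}.
\end{proof}

\subsection{The general case}

Let $f$ be as in Theorem \ref{thm2}. Write
\begin{equation}\label{fact}
f=c_0\prod_i g_i^{e_i},
\end{equation}
where $c_0\in\Z$ and the $g_i\in\Z[x]$ are distinct nonconstant irreducible polynomials with positive leading coefficients. Let $g$ be the product of those $g_i$ for which $e_i<k$. Each zero of $g$ contributes at least $1/2$ to $w_k(f)$. Hence either $\deg g\leq1$, or $\deg g=2$ and $2e_i\geq k$ for all $i$.

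If $\deg g=2$, let $a$ and $\Delta$ be the leading coefficient and discriminant of $g$, and put $Q=|6c_0a\Delta|^k$. Otherwise put $Q=|c_0|^k$. By admissibility and the Chinese remainder theorem, there is an integer $n_0$ such that, for all $n\equiv n_0\pmod Q$ and all $p\mid Q$, either $p\nmid f(n)$ or $p^k\mid f(n)$. For $p\nmid Q$, we have
$$
\nu_p(f(n))=\sum_ie_i\nu_p(g_i(n)),
$$
and it suffices to arrange that each term of this sum is $0$ or at least $k$. This is automatic for the terms with $e_i\geq k$, which disposes of the case $\deg g=0$.

If $g(x)=ax+b$ is linear, we may suppose that $g(n_0)>0$. For each positive integer $v$, the equation
$$
g(n)=g(n_0)(1+aQv)^k
$$
defines an integer $n\equiv n_0\pmod Q$. It has the required property provided that $\nu_p(g(n_0))$ is $0$ or at least $k$ for every $p\nmid Q$. To arrange this, write $g(n_0)=AB$, where $A$ is composed of primes dividing $Q$, and $B>0$ is coprime to $Q$. Since $g$ is primitive, $B$ is also coprime to $a$. We may thus replace $n_0$ by the integer $n_0'\equiv n_0\pmod Q$ for which $g(n_0')=AB^{1+k\varphi(aQ)}$. In this way we obtain $\gg x^{1/k}$ suitable integers $n\leq x$.

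If $\deg g=2$, take $n$ as in Proposition \ref{quad}. A prime $p\nmid Q$ divides $g_i(n)$ for at most one factor $g_i$ of $g$, since $p\nmid\Delta$. For that factor, $\nu_p(g_i(n))=\nu_p(g(n))\geq2$, and so $e_i\nu_p(g_i(n))\geq k$. This completes the proof of Theorem \ref{thm2}.

The first assertion of Theorem \ref{thm1} is the case $k=2$. For the second, we must check that a primitive quadratic polynomial $f$ is $2$-admissible. If $p\geq3$, then $f$ does not vanish at every residue modulo $p$. If $f$ vanishes at both residues modulo $2$, then $f\equiv x^2+x\pmod2$. Its roots modulo $2$ are then simple, and so lift to roots modulo $4$. This proves Theorem \ref{thm1}.

\subsection{Corollaries \ref{cor1} and \ref{cor2}}

For Corollary \ref{cor1}, apply Theorem \ref{thm1} to $(|c|x+1)^2+c$. This polynomial is primitive, as its leading coefficient $c^2$ is coprime to its constant term $c+1$.

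For Corollary \ref{cor2}, choose integers $A$ and $B$ with $aA-bB=c$. Adding a suitable multiple of $(b,a)$ to $(A,B)$, we may suppose that $A\equiv1\pmod{|c|}$. Then $B$ is also coprime to $c$. Put
$$
x=A+b|c|n \quad\mbox{and}\quad y=B+a|c|n .
$$
We have $ax-by=c$ and $\gcd(xy,c)=1$, so that $x$ and $y$ are coprime. Since $\gcd(A,b)$ and $\gcd(B,a)$ divide $c$, both are equal to $1$. Thus $x$ and $y$ are primitive polynomials in $n$, and so is their product. By Theorem \ref{thm1}, $xy$ is powerful for infinitely many large $n$, and then both $x$ and $y$ are powerful.

%----------------------------------------
\section{Sharpness of Theorem \ref{thm2}}\label{Sec-Sharp}
%----------------------------------------

Admissibility is clearly necessary in Corollary \ref{cor3}, so it remains to prove that $w_k(f)\leq1$ is necessary as well. The argument is standard, and for $k=2$ the statement is that of Walsh \cite{Wa}. We use the following consequence of the $abc$-conjecture (see Granville \cite{Gr}): if $g\in\Z[x]$ has no repeated zeros and $\epsilon>0$, then
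\begin{equation}\label{abc}
\Rad(g(n))\gg_{g,\epsilon}n^{\deg g-1-\epsilon}
\end{equation}
for all large $n$. Here $\Rad$ denotes the product of the distinct prime divisors.

Factor $f$ as in (\ref{fact}), define $g$ as before, and suppose that $|f(n)|$ is $k$-full. Let $p$ be a prime dividing neither $c_0$ nor the resultant of any two of the $g_i$. If $p\mid g_i(n)$, then $e_i\nu_p(g_i(n))=\nu_p(f(n))\geq k$. It follows that
$$
\Rad(g(n))\ll_f\prod_{e_i<k}|g_i(n)|^{1/\lceil k/e_i\rceil}\ll_f n^{\deg g-w_k(f)}.
$$
If $w_k(f)>1$, this contradicts (\ref{abc}) for large $n$, and Corollary \ref{cor3} follows.

%----------------------------------------
\section{Concluding remarks: approximation}\label{Sec-End}
%----------------------------------------

Let $g\in\Z[x]$ be a quadratic polynomial with distinct zeros $\theta_1$ and $\theta_2$. Proposition \ref{quad} shows that the positive integers $n$ for which $|g(n)|$ is powerful are dense in
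$$
\prod_p\{x\in\Z_p:\nu_p(g(x))\neq1\}.
$$
In the language of Campana points (see Nakahara and Streeter \cite{NS}, and Moerman \cite{Mo} for the toric case), this is an approximation theorem at the finite places for the orbifold
$$
\bigl(\mathbb P^1,\ \tfrac12[\theta_1]+\tfrac12[\theta_2]+[\infty]\bigr),
$$
whose canonical divisor has degree zero. It holds over $\Z$ itself, without inverting any primes or extending the ground field.

Our proof does not immediately extend to other number fields. The bound $p\leq Cy$ in Lemma \ref{sieve} uses the fact that $m$ is a rational integer, and in a field of higher degree too many prime ideals would be left for the trivial estimate in (\ref{large}). Nor do we know whether $\log x$ is the true order of magnitude in Theorem \ref{thm2} when $w_k(f)=1$.

\end{document}
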